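\documentclass{amsart}
\usepackage{amssymb}

\title{Dense Egyptian Fractions from Thin Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ep}{\varepsilon}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\renewcommand{\S}{{\mathcal S}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}

\begin{document}

\begin{abstract}
Graham determined which rational numbers are sums of reciprocals of
distinct $d$th powers. We show that his criterion holds for the
integers $\floor{n^c}$ for almost every real $c>1$, and for the integer
parts of the values of almost every real polynomial of any degree
$d\ge2$. Moreover, the representations can be made to use a positive
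proportion of the available denominators. For almost every polynomial
the best proportion lies between the values $\rho(2d)$ and $\rho(d)$ of
Dickman's function, and for random sets of the same density it equals
$\rho(d)$. We also find how thin a random set can be: the criterion
holds when the counting function is about
$\exp(b\sqrt{\log x\log\log x})$ with $b>\sqrt2$, and fails when
$b<\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

It has been known since Fibonacci that every positive rational number
is an Egyptian fraction, that is, a sum of reciprocals of distinct
positive integers. It is much harder to say which rationals remain
representable when the denominators are confined to a given set $\Z$.
In 1964 Graham \cite{Gra1} answered this question for a class of sets
consisting of all finite products of terms of a sequence. He deduced
\cite{Gra2} that for the $d$th powers the only obstruction is one of
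size. With squares, for example, one obtains exactly the rationals in
$[0,\pi^2/6-1)\cup[1,\pi^2/6)$.

Martin \cite{Mar1} proved that an unrestricted representation can use a
positive proportion of the integers up to $x$, and he later obtained
the best possible proportion \cite{Mar2}; see also Croot \cite{Cro1}.
At the end of \cite{Mar1} he suggested that a positive proportion
should also be attainable for restricted denominators as in Graham's
theorem, and perhaps even the largest proportion that considerations of
size permit.

Sets with a divergent sum of reciprocals are now much better
understood, largely through a Fourier method of Croot \cite{Cro1,Cro2}.
There are theorems of Bloom \cite{Blo1} and of Liu and Sawhney
\cite{LS} for arbitrary dense sets, of Bloom \cite{Blo2} and Agrawal
\cite{Agr} for shifted primes, and of Li \cite{Li} for products of two
primes. When the sum converges, the results known to us depend on
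algebraic structure, as Graham's does, or concern sets designed for the
purpose, such as the lacunary sequences of van Doorn and Kova\v c
\cite{DK}. In this paper we treat Graham's problem and Martin's
question for typical sequences of arbitrary polynomial growth, where no
such structure is present.

Write $\sigma(\S)=\sum_{n\in\S}1/n$. Let $\Z$ be an infinite set of
positive integers with $\sigma(\Z)<\infty$, and put
$T_N=\sigma(\Z\cap(N,\infty))$. We call $r$ \emph{admissible} if for
every $N$ there is a set $\F\subset\Z\cap[1,N]$ with
\begin{equation}
0\le r-\sigma(\F)<T_N, \label{adm}
\end{equation}
and \emph{strictly admissible} if the first inequality can always be
made strict. A number of the form $\sigma(\S)$, with $\S\subset\Z$
finite, is admissible, and a number with infinitely many such
representations is strictly admissible. We say that $\Z$ has
\emph{Graham's property} if every admissible rational has such a
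representation.

In all of our examples the ratio of consecutive elements of $\Z$ tends
to~1, so that from some point on each reciprocal is less than the sum
of the later ones. It is then enough to test (\ref{adm}) for one large
$N$. Hence the admissible numbers form a finite union of half-open
intervals, one of which begins at 0, and all but finitely many of them
are strictly admissible.

Let $Z(x)$ be the number of elements of $\Z$ up to $x$. Let $M(r;x)$ be
the largest cardinality of a set $\S\subset\Z\cap[1,x]$ with
$\sigma(\S)=r$, or 0 if there is no such set. By $\{\floor{f(n)}\}$ we
mean the set of positive integers of the form $\floor{f(n)}$ with
$n\ge1$. All polynomials are assumed to have positive leading
coefficient.

\begin{theorem}\label{powers}
For almost every real $c>1$, the set $\Z=\{\floor{n^c}\}$ has Graham's
property. Moreover, there is a constant $C>0$ such that
$M(r;x)\ge CZ(x)$ for every strictly admissible rational $r$ and all
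sufficiently large $x$.

If $f$ is any real polynomial of degree at least $2$, the same
conclusions hold for $\Z=\{\floor{\alpha f(n)}\}$ for almost every
$\alpha>0$.
\end{theorem}

Since $\sigma(\Z)$ converges, considerations of size would allow $C$ to
be arbitrarily close to 1. The next theorem shows that the truth is
governed instead by Dickman's function $\rho$. Here ``almost every''
refers to Lebesgue measure on the coefficients.

\begin{theorem}\label{polys}
Let $d\ge2$. For almost every real polynomial $f$ of degree $d$, the
set $\Z=\{\floor{f(n)}\}$ has Graham's property, and every strictly
admissible rational $r$ satisfies
\[
\rho(2d)\le\liminf_{x\to\infty}\frac{M(r;x)}{Z(x)}
\le\limsup_{x\to\infty}\frac{M(r;x)}{Z(x)}\le\rho(d).
\]
\end{theorem}

For random sets we can determine the proportion exactly, and also the
rate of growth at which Graham's property is lost.

\begin{theorem}\label{random}
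Form $\Z$ by including each $n\ge3$ independently with probability
$\pi_n$.
\begin{enumerate}
\item[\rm(a)] Let $\pi_n=n^{1/d-1}$, where $d\ge2$ is real. Almost
surely $\Z$ has Graham's property, and $M(r;x)\sim\rho(d)Z(x)$ for
every strictly admissible rational $r$.
\item[\rm(b)] Let $\pi_n=\min\{1,n^{-1}\exp(b\sqrt{\log n\log\log n})\}$.
If $b>\sqrt2$, then almost surely $\Z$ has Graham's property. If
$0<b<\sqrt2$, then almost surely the rationals with no representation
are dense in $\mathbb R$.
\end{enumerate}
\end{theorem}

The factor $\rho(2)=1-\log2$ occurs in \cite{Mar1} as a defect of the
method, and it was removed in \cite{Mar2}. By part (a), it is the exact
answer for a random set as thin as the squares. We stress that our
theorems are metric. They do not decide the question for any specified
exponent or polynomial.

The plan of the proof is as follows. As in \cite{Cro2,Blo1,LS}, we take
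a random subset of the elements of $\Z$ that divide
$L_z=\operatorname{lcm}(1,\dots,z)$, and we study its reciprocal sum by
Fourier analysis modulo $L_z$. Each frequency $h$ that is not small is
detected by many divisors $m$ of $L_z$, in the sense that $h/m$ is not
close to an integer (Lemma~\ref{inverse}). We need $\Z$ to contain many
of these divisors. For a single $h$, a variance estimate shows that
this fails only on a set of parameters whose measure is a negative
power of $z$. But there are about $e^z$ frequencies, so these bounds
cannot simply be added.

We overcome this by using $\Z$ at two scales. Its elements up to a
fixed power of $z$ already make the sum of the absolute values of all
the Fourier coefficients \emph{bounded} (Lemma~\ref{wiener}). We do not
know where the large coefficients lie, but this initial segment of $\Z$
has only polynomially many possibilities as the parameter varies. The
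total weight of the frequencies that can matter is therefore polynomial
in $z$, and the variance estimate at a much higher power of $z$
disposes of them. Once representations exist, we make them dense by
cancelling primes in decreasing order, as in \cite{Mar1}.

Throughout, $p$ is a prime, $q$ is a power of $p$, and $z$ is a
positive integer. We write $P(n)$ and $Q(n)$ for the largest prime and
the largest prime power dividing $n$, with $P(1)=Q(1)=1$. Thus $n$
divides $L_z$ exactly when $Q(n)\le z$, and $L_q=pL_{q-1}$. We recall
that $\log L_z\sim z$. For a set $\C$ of positive integers we put
\[
\C_z=\{n\in\C:Q(n)\le z\},\qquad D(\C;h)=\sum_{n\in\C}\|h/n\|^2,
\]
where $\|v\|$ is the distance from $v$ to the nearest integer. We write
$e(v)=e^{2\pi iv}$, and we often use the inequality
$|1+e(v)|/2\le\exp(-\|v\|^2)$. By Dickman's theorem
\cite[Chapter III.5]{Ten}, the set $\{m:P(m)\le m^{1/B}\}$ has natural
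density $\rho(B)$, and $\rho$ is positive and continuous. The same
density results with $Q$ in place of $P$, since the reciprocals of the
proper prime powers have a finite sum.

\section{Lemmas on Reciprocal Sums}

Let $\C$ be a set of integers $n$ all of which have $Q(n)=q$, so that
the integers $L_q/n$ are prime to $p$. We call $\C$ \emph{$q$-complete}
if the subset sums of these integers represent every residue modulo
$p$. We call it \emph{$q$-separating} if
\[
D(\C;aL_{q-1})\ge24\log q\qquad\text{whenever }p\nmid a.
\]

\begin{lemma}\label{complete}
Let $\C$ be a set of integers $n$ with $Q(n)=q$.
\begin{enumerate}
\item[\rm(a)] If $|\C|\ge q^3$ and $q\ge200$, then $\C$ is
$q$-separating.
\item[\rm(b)] If $|\C|\ge p-1$, or if $\C$ is $q$-separating, then $\C$
is $q$-complete.
\item[\rm(c)] If $\C$ is $q$-complete and $\xi\in L_q^{-1}\mathbb Z$,
then $\xi-\sigma(\T)\in L_{q-1}^{-1}\mathbb Z$ for some $\T\subset\C$
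with $|\T|<p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each fraction $aL_{q-1}/n$ has denominator exactly $p$, which gives
(a). The first case of (b) is \cite[Lemma 2]{Mar1}: the subset sums of
$p-1$ nonzero residues cover all residues modulo $p$. In the second
case, by orthogonality, the proportion of subsets with a prescribed sum
is at least
\[
\frac1p\Big(1-\sum_{a=1}^{p-1}\exp(-D(\C;aL_{q-1}))\Big)>0.
\]
For (c), take a smallest $\T$ with
$\sum_{n\in\T}L_q/n\equiv L_q\xi\pmod p$. Any $p$ integers have a
nonempty subset whose sum is divisible by $p$, so $|\T|<p$.
\end{proof}

The next lemma bounds a sum of exponentially many terms by a quantity
independent of $z$.

\begin{lemma}\label{wiener}
Let $z\ge q_0$. If $\C$ contains a $q$-separating set for every prime
power $q$ in $(q_0,z]$, then
\[
\sum_{h\bmod L_z}\exp(-\tfrac12D(\C_z;h))\le2L_{q_0}.
\]
\end{lemma}

\begin{proof}
Call the sum $\Sigma_z$. Trivially $\Sigma_{q_0}\le L_{q_0}$, and
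$\Sigma_z$ changes only when $z$ is a prime power $q$. Let
$\C'=\C_q\setminus\C_{q-1}$. A class modulo $L_{q-1}$ has $p$ lifts
modulo $L_q$, and $D(\C_{q-1};\cdot)$ has the same value at all of
them. If $h$ and $h'$ are distinct lifts, then
\[
24\log q\le D(\C';h-h')\le2D(\C';h)+2D(\C';h').
\]
So all the lifts but at most one have $D(\C';h)\ge6\log q$. It follows
that $\Sigma_q\le(1+q^{-2})\Sigma_{q-1}$, and the product of these
factors is less than 2.
\end{proof}

We now show that every frequency of absolute value exceeding
\[
H(z)=e^{\sqrt z}
\]
is detected by many divisors of $L_z$. The idea of patching small
residues of $h$ into a single integer comes from \cite{Cro2,Blo1,LS}.

\begin{lemma}\label{inverse}
Let $0<\ep\le1/20$, let $z$ be sufficiently large in terms of $\ep$,
and let $u$ be an integer with $1\le u\le\frac12\log z$. Given an
integer $h$ with $H(z)<|h|\le L_z/2$, define
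\[
\A(h)=\{m:\ Q(m)\le z,\ \ (z/2^u)^u\le m\le z^{u+4},\ \
\|h/m\|\ge z^{-2\ep}\}.
\]
Then $\sigma(\A(h))\ge z^{-1-\ep}(2\log z)^{-u}$.
\end{lemma}

\begin{proof}
Let $J=\lceil2/\ep\rceil$. Choose independent random primes
\[
p_i\in(2^{-i}z,2^{1-i}z]\quad(1\le i\le u),\qquad
p_{u+j}\in(2^{j-1}z^\ep,2^jz^\ep]\quad(1\le j\le J),
\]
each with probability proportional to its reciprocal. These intervals
are disjoint, and the primes in each have reciprocal sum at least
$1/(2\log z)$. For $0\le j\le J$ put $m_j=p_1\cdots p_{u+j}$. Then
$\PP(m_j=m)\le(2\log z)^{u+J}/m$ for every $m$. Also $m_J>z^2m_0$, and
$km_j$ lies in $[(z/2^u)^u,z^{u+4}]$ for every integer $1\le k\le z$.

Let $\beta=1/(10(J+1)(u+J+1))$. If $\PP(km_j\in\A(h))\ge\beta$ for some
such $k$ and $j$, then
$\sigma(\A(h))\ge\beta z^{-1}(2\log z)^{-u-J}$, which suffices. We
suppose that all these probabilities are less than $\beta$ and derive a
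contradiction.

Let $t(m)$ be the residue of $h$ modulo $m$ in $(-m/2,m/2]$. Call the
tuple $(p_i)$ \emph{$k$-good} if $\|h/(km_j)\|<z^{-2\ep}$ for all $j$.
For such a tuple,
\[
|t(km_{j+1})|<z^{-2\ep}km_{j+1}<km_j/2,
\]
and so $t(km_{j+1})=t(km_j)$. Therefore
\begin{equation}
|t(km_J)|=|t(km_0)|\le km_0/2<m_J/(2z). \label{tiny}
\end{equation}

Suppose that two 1-good tuples differ in just one coordinate, and let
$g$ be the product of the other coordinates. Their values of $t(m_J)$
are congruent modulo $g$, and both are less than $g/2$ in absolute
value by (\ref{tiny}). So these values are equal. Now take two
independent tuples, and pass from one to the other by changing one
coordinate at a time. Each of the $u+J+1$ tuples encountered has the
original distribution, so with probability at least $9/10$ all of them
are 1-good. Hence there is an integer $t$ such that, with probability
at least $9/10$, a random tuple is 1-good and has $t(m_J)=t$.

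Since $|t|\le z^u<H(z)$, we have $h\not\equiv t\pmod{L_z}$. Choose a
prime power $q\le z$ that does not divide $h-t$. With probability
$1-o(1)$ the number $m_J$ is prime to $q$, and then $Q(qm_j)\le z$ for
all $j$. So the tuple is $q$-good with probability at least
$9/10-o(1)$, and some $q$-good tuple has $t(m_J)=t$. For this tuple
(\ref{tiny}) gives $t(qm_J)=t(m_J)=t$. Thus $q$ divides $h-t$, a
contradiction.
\end{proof}

We say that $\Z$ is \emph{regular} if $\sigma(\Z)<\infty$, the ratio of
consecutive elements of $\Z$ tends to 1, and $Z(2x)-Z(x)\ge\log^2x$ for
all large $x$. Define
\[
E(z)=\sum_{H(z)<|h|\le L_z/2}\exp(-D(\Z_z;h)).
\]
The last two lemmas of this section reduce our constructions to the
condition
\begin{equation}
\sum_{z=1}^\infty E(z)<\infty. \label{summable}
\end{equation}

\begin{lemma}\label{local}
Let $\Z$ be regular and satisfy {\rm(\ref{summable})}. Let $N$ be
sufficiently large, and let $I$ be a compact subset of $(0,T_N)$. Then
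for all sufficiently large $z$, every element of
$I\cap L_z^{-1}\mathbb Z$ equals $\sigma(\S)$ for some
$\S\subset\Z_z\cap(N,\infty)$. In particular, $\Z$ has Graham's
property.
\end{lemma}

\begin{proof}
Let $a_1<a_2<\cdots$ be the elements of $\Z$ exceeding $N$. We take $N$
so large that $T_N<1$ and $1/a_i\le1/a_{i+2}+1/a_{i+4}$ for all $i$.
Let the $\omega_i$ be independent and uniform on $\{0,1\}$, and write
\[
Y=\sum_i\omega_i/a_i=Y'+Y'',
\]
where $Y'$ and $Y''$ contain the terms of odd and even index
respectively.

In each of these two series, every reciprocal is at most the sum of the
later ones. By the greedy algorithm, as Kakeya observed, the supports
of $Y'$ and $Y''$ are then whole intervals $[0,T']$ and $[0,T'']$,
where $T'+T''=T_N$. Each $a_i$ in $(2|h|,4|h|]$ contributes a factor of
modulus at most $2^{-1/2}$ to $\EE\,e(hY')$ or to $\EE\,e(hY'')$. By
regularity, both sequences of Fourier coefficients are absolutely
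summable. So $Y'$ and $Y''$ have continuous densities, each positive on
a dense open subset of its support. Their convolution
\[
g(r)=\sum_{h\in\mathbb Z}\phi(h)e(-hr),\qquad\phi(h)=\EE\,e(hY),
\]
is therefore continuous and positive on $(0,T_N)$.

Let $Y_z$ be the part of $Y$ with $a_i\in\Z_z$, and let
$\phi_z(h)=\EE\,e(hY_z)$. Since $0\le Y_z<1$, for
$r\in I\cap L_z^{-1}\mathbb Z$ we have
\begin{equation}
L_z\,\PP(Y_z=r)=\sum_{-L_z/2<h\le L_z/2}\phi_z(h)e(-hr). \label{invert}
\end{equation}
For each fixed $h$ we have $\phi_z(h)\to\phi(h)$. Now let $z_0$ be
large, $z\ge z_0$, and $H(z_0)<|h|\le L_z/2$. The least $z'\ge z_0$
with $|h|\le L_{z'}/2$ satisfies $z'\le z$, and also $|h|>H(z')$
because $L_{z'-1}/2\ge H(z')$. Since
$|\phi_z(h)|\le\exp(N-D(\Z_{z'};h))$, we obtain
\[
\sum_{H(z_0)<|h|\le L_z/2}|\phi_z(h)|\le e^N\sum_{z'\ge z_0}E(z'),
\]
which tends to 0 as $z_0\to\infty$. Hence (\ref{invert}) equals
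$g(r)+o(1)$ uniformly in $r$, and so it is positive for large $z$.

Finally, let $r$ be an admissible rational, and take $\F$ as in
(\ref{adm}). Either $r=\sigma(\F)$, or the first assertion applies to
$r-\sigma(\F)$.
\end{proof}

\begin{lemma}\label{dense}
Let $\Z$ be regular and satisfy {\rm(\ref{summable})}, and let $B>2$.
Suppose that $\Z\cap(q^B,2q^B]$ contains a $q$-complete set for every
large prime power $q$. If $r$ is a strictly admissible rational, $y$ is
a sufficiently large integer, and $x\ge2y^B$, then
\[
M(r;x)\ge|\Z_y\cap(2y^B,x]|.
\]
\end{lemma}

\begin{proof}
Take $N$ as in Lemma~\ref{local}, and $\F\subset\Z\cap[1,N]$ with
$r'=r-\sigma(\F)$ in $(0,T_N)$. Fix $z\ge N$ so large that
Lemma~\ref{local} applies to $I=[r'/2,r']$, that $L_zr'$ is an integer,
that the $q$-complete sets exist for all $q>z$, and that
$\sum_{q>z}q^{1-B}\le r'/4$. Let $y\ge L_z$ be so large that the set
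$\A=\Z_y\cap(2y^B,x]$ has $\sigma(\A)\le r'/4$ for every $x$.

The number $r'-\sigma(\A)$ lies in $L_y^{-1}\mathbb Z$. Run through the
prime powers $q\in(z,y]$ in decreasing order, and at each one subtract
$\sigma(\T^{(q)})$, where $\T^{(q)}$ is given by
Lemma~\ref{complete}(c). Each subtraction is at most $q^{1-B}$, so we
finish with an element of $I\cap L_z^{-1}\mathbb Z$. By
Lemma~\ref{local} it equals $\sigma(\S)$ for some
$\S\subset\Z_z\cap(N,\infty)$. Thus
\[
r=\sigma(\F)+\sigma(\S)+\sum_{z<q\le y}\sigma(\T^{(q)})+\sigma(\A).
\]
The disjoint sets $\F$ and $\S$ lie in $\Z_z$, while the elements of
$\T^{(q)}$ have $Q(n)=q>z$. All of these elements are at most $2y^B$,
and those of $\A$ are larger. So the denominators are distinct and at
most $x$.
\end{proof}

\section{Smooth Numbers in Thin Sequences}

Fix a polynomial $f$ of degree $d\ge2$. Let $\theta$ be uniformly
distributed in a compact interval, and let $t$ be independent of
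$\theta$ and uniform in $[0,1]$. We consider the random set
$\Z=\{\floor{F(n)}\}$ in three cases:
\begin{enumerate}
\item[(I)] $F(s)=s^c$ with $c=e^\theta$, the interval lying in
$(0,\infty)$;
\item[(II)] $F(s)=e^\theta f(s)$;
\item[(III)] $F(s)=e^\theta f(s+t)$.
\end{enumerate}
In each case $\Z$ is regular. Put $\delta=1/c$ in case (I) and
$\delta=1/d$ otherwise. For large $m$, let $w(m)$ be the length of the
interval of large real $s$ on which $\floor{F(s)}=m$. Then
$w(m)\sim Km^{\delta-1}$ uniformly in the parameters, where
$K=K(\theta)\asymp1$. We write $w(\A)=\sum_{m\in\A}w(m)$. Implied
constants may depend on $f$ and on the interval.

The set $\A$ in the following estimate is arbitrary. Mean values over
the parameter are the standard tool in the metric theory of such
sequences; see Deshouillers \cite{Des} and Harman \cite{Har}.

\begin{lemma}\label{variance}
There is a constant $\kappa$, with $0<\kappa\le\delta$, such that for
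all large $X$ and every set $\A$ of integers in $(X,2X]$,
\begin{equation}
\EE\Big(\frac{|\Z\cap\A|-w(\A)}{X^\delta}\Big)^2\ll X^{-1-\kappa}|\A|.
\label{var}
\end{equation}
In case {\rm(III)} we may take $\kappa=1/d$.
\end{lemma}

\begin{proof}
Put $t=0$ in cases (I) and (II). Then
$F(s)=\Gamma(\theta+\psi(s+t))$, where $\Gamma=\exp\circ\exp$ and
$\psi=\log\log$ in case (I), while $\Gamma=\exp$ and $\psi=\log f$
otherwise. Let $\Phi$ be the indicator function of
$\{v:\floor{\Gamma(v)}\in\A\}$. This set consists of $|\A|$ intervals
of length at most $1/X$, so
\begin{equation}
\int|\widehat\Phi(\tau)|^2\,d\tau\le|\A|/X,\qquad
|\widehat\Phi(\tau)|\le|\A|/|\tau|. \label{phihat}
\end{equation}
We have $|\Z\cap\A|-w(\A)=\sum_N\Delta_N$, where $N$ runs over large
powers of 2 and
\[
\Delta_N=\sum_{\substack{s\in t+\mathbb Z\\N<s\le2N}}\Phi(\theta+\psi(s))
-\int_N^{2N}\Phi(\theta+\psi(s))\,ds.
\]
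For each $\theta$ in our interval, $\Delta_N$ vanishes unless
$N\asymp X^\delta$. By Plancherel's theorem in the variable $\theta$,
the left side of (\ref{var}) is therefore
\begin{equation}
\ll\sum_NN^{-2}\int|\widehat\Phi(\tau)|^2\,\EE_t|V_N(\tau)|^2\,d\tau,
\label{planch}
\end{equation}
where
\[
V_N(\tau)=\sum_{\substack{s\in t+\mathbb Z\\N<s\le2N}}e(\tau\psi(s))
-\int_N^{2N}e(\tau\psi(s))\,ds.
\]
The sum in (\ref{planch}) has $O(\log X)$ terms, and only $O(1)$ terms
in case (III). All of them have $N\gg X^{\delta_0}$, where $\delta_0$
is the least value of $\delta$. For each fixed $j\ge1$ we have
$|\psi^{(j)}(s)|\asymp\lambda N^{-j}$ on $[N,2N]$, with
$\lambda=1/\log N$ in case (I) and $\lambda=1$ otherwise. Put
$U=\lambda|\tau|$.

Consider first cases (I) and (II). If $U\le N^{1/2}$, Euler's summation
formula gives $V_N(\tau)\ll N^{1/2}$. For larger $U$ we use van der
Corput's estimate \cite[Theorem 2.9]{GK}: if $k\ge2$ and
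$|g^{(j)}|\asymp UN^{-j}$ on $[N,2N]$ for $1\le j\le k$, then
\[
\sum_{N<n\le2N}e(g(n))\ll N(U/N^k)^{1/(2^k-2)}+N/U.
\]
The integral in $V_N(\tau)$ is $\ll N/U$ by the first derivative test.
Taking $k>1+3/\delta_0$, we find that $V_N(\tau)\ll N^{1-\eta}$ for all
$|\tau|\le X^3$, with a fixed $\eta\in(0,1/2]$. For $|\tau|>X^3$ we use
$V_N(\tau)\ll N$ and the second bound in (\ref{phihat}). Thus
(\ref{planch}) is
\[
\ll(X^{-2\eta\delta_0}+X^{-1})(\log X)\,|\A|/X,
\]
and we may take $\kappa=\eta\delta_0$.

In case (III), Parseval's identity in the variable $t$ gives
\[
\EE_t|V_N(\tau)|^2=\sum_{k\ne0}
\Big|\int_N^{2N}e(\tau\psi(s)-ks)\,ds\Big|^2.
\]
There are $O(U/N)$ nonzero integers $k$ with $|k|\le2\max|\tau\psi'|$.
For these the integral is $\ll N/\sqrt U$, by the second derivative
test. For all other $k$ it is $\ll1/|k|$, by the first derivative test.
So the sum is $\ll N$ for every $\tau$, and (\ref{planch}) is
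$\ll X^{-1-1/d}|\A|$.
\end{proof}

Since $w(\A)\asymp X^{\delta-1}|\A|$, Chebyshev's inequality shows that
for nonempty $\A$,
\begin{equation}
|\Z\cap\A|\gg X^{\kappa-1}|\A|
\quad\text{except with probability}\quad O(X^{1-\kappa}/|\A|).
\label{cheb}
\end{equation}

We apply this first to the following sets. Let $B>2$ and $j=\floor B$,
so that $1/2<(B-1)/j<1$. For a large prime power $q$, put
$R=q^{(B-1)/j}$ and divide $(R,2^{1/j}R]$ into $j$ equal intervals. Let
$\C(q,B)$ be the set of products $qp_1\cdots p_j$, where $p_i\ne p$ is
a prime in the $i$th interval. Its elements have $Q(n)=q$, and
\begin{equation}
\C(q,B)\subset(q^B,2q^B],\qquad|\C(q,B)|\gg_Bq^{B-1}/\log^jq.
\label{csize}
\end{equation}

\begin{lemma}\label{almostsure}
\begin{enumerate}
\item[\rm(a)] If $\A$ is a fixed set of natural density $\lambda$, then
almost surely $|\Z\cap\A\cap[1,x]|=(\lambda+o(1))Z(x)$.
\item[\rm(b)] If $k\ge1$ and $B>(k+1)/\kappa$, then almost surely
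$|\Z\cap\C(q,B)|\ge q^k$ for all large $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply (\ref{var}) to $\A\cap(X_i,X_{i+1}]$, where
$X_i=e^{\sqrt i}$. The error exceeds $X_i^{\delta-\kappa/4}$ with
probability $O(X_i^{-\kappa/2})$, which is summable. By the
Borel--Cantelli lemma and partial summation, almost surely
\[
|\Z\cap\A\cap[1,x]|=(\lambda+o(1))Kx^\delta/\delta
\]
for $x=X_i$. Since $X_{i+1}/X_i\to1$, this holds for all $x$. Comparing
with the case where $\A$ contains every integer gives (a).

For (b), by (\ref{cheb}) and (\ref{csize}) the intersection has
$\gg q^{B\kappa-1}/\log^jq$ elements, except with probability
$O(q^{1-B\kappa}\log^jq)$. This is summable because $B\kappa>2$.
\end{proof}

\begin{lemma}\label{few}
As the parameters vary, $\Z\cap[1,Y]$ takes $O(Y^6)$ values.
\end{lemma}

\begin{proof}
The set is determined by which of the inequalities $F(n)\ge m$ hold,
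for positive integers $n,m\ll Y$. In cases (I) and (II) each inequality
is monotone in $\theta$, so there are $O(Y^2)$ possibilities. In case
(III) the inequality reads $f(n+t)/m\ge e^{-\theta}$. The left sides
are $O(Y^2)$ polynomials in $t$, and any two of them either coincide or
meet at most $d$ times. So they have $O(Y^4)$ possible orderings, and
each ordering leaves $O(Y^2)$ positions for $e^{-\theta}$.
\end{proof}

\section{Construction of the Representations}\label{construction}

We now prove Theorems \ref{powers} and \ref{polys}. The main step is to
show that (\ref{summable}) holds almost surely in each of the cases
(I), (II) and (III).

Put $B_0=5/\kappa$. For a large integer $q_0$, let $\Omega$ be the
event that $|\Z\cap\C(q,B_0)|\ge q^3$ for all $q>q_0$. By
Lemma~\ref{almostsure}(b), its probability tends to 1 as
$q_0\to\infty$. So it suffices to fix $q_0$ and prove that
$\sum_z\EE(1_\Omega E(z))$ converges.

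For large $z$, let $\mathfrak F$ be the collection of all the sets
$\Z\cap[1,2z^{B_0}]$ that occur for parameters in $\Omega$. This
collection is not random, and $|\mathfrak F|\ll z^{6B_0}$ by
Lemma~\ref{few}. Define the weight
\[
W(h)=\sum_{\C\in\mathfrak F}\exp(-\tfrac12D(\C_z;h)).
\]
On $\Omega$ we have $\exp(-D(\Z_z;h))\le W(h)$. By Lemmas
\ref{complete}(a) and \ref{wiener},
\begin{equation}
\sum_{|h|\le L_z/2}W(h)\ll L_{q_0}z^{6B_0}. \label{weight}
\end{equation}

Fix an integer $u$ with $\kappa(u-1)\ge6B_0+5$, and apply
Lemma~\ref{inverse} with $\ep=1/20$. For each $h$ with
$H(z)<|h|\le L_z/2$, the pigeonhole principle gives an $X\ge z^{u-1}$
such that $\A(h)\cap(X,2X]$ has at least $X/z^2$ elements. By
(\ref{cheb}), outside an event of probability
$O(z^2X^{-\kappa})=O(z^{-6B_0-3})$, the set $\Z$ contains
$\gg X^\kappa/z^2$ of these elements. They belong to $\Z_z$, and each
contributes at least $1/z$ to $D(\Z_z;h)$, so that $D(\Z_z;h)\ge z^2$.
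On the exceptional event we use the bound $W(h)$ instead. By
(\ref{weight}),
\[
\EE(1_\Omega E(z))\ll L_ze^{-z^2}+z^{-6B_0-3}\sum_{|h|\le L_z/2}W(h)
\ll L_{q_0}z^{-3}.
\]
This proves that (\ref{summable}) holds almost surely. By
Lemma~\ref{local}, so does Graham's property.

Next let $B'>B>2/\kappa$. By Lemmas \ref{almostsure}(b) and
\ref{complete}(b), almost surely $\Z\cap\C(q,B)$ is $q$-complete for
all large $q$. Apply Lemma~\ref{dense} with $y=\floor{x^{1/B'}}$. The
set $\Z_y$ contains every $n\in\Z\cap[1,x]$ with $Q(n)\le n^{1/B'}$,
and $Z(2y^B)=o(Z(x))$. By Lemma~\ref{almostsure}(a) we obtain
$M(r;x)\ge(\rho(B')+o(1))Z(x)$. The exceptional null set does not
depend on $r$. Letting $B'$ decrease to $2/\kappa$ along a sequence, we
conclude that almost surely
\begin{equation}
\liminf_{x\to\infty}M(r;x)/Z(x)\ge\rho(2/\kappa) \label{lower}
\end{equation}
for all strictly admissible rationals $r$. Countably many compact
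intervals cover the ranges of $c$ and $\alpha$, so cases (I) and (II)
establish Theorem~\ref{powers}.

In case (III), the right side of (\ref{lower}) is $\rho(2d)$. The
polynomials for which this bound or Graham's property fails form a
Borel set. For every $f$, the polynomial $e^\theta f(s+t)$ avoids this
set for almost every $(\theta,t)$. By Fubini's theorem, there is a pair
$(\theta,t)$ for which it avoids the set for almost every $f$. The map
$f(s)\mapsto e^\theta f(s+t)$ is linear and invertible, so the set is
null. For the same reason, Lemma~\ref{almostsure}(a) holds for almost
every polynomial.

It remains to prove the upper bound in Theorem~\ref{polys}. Fix all the
coefficients of $f$ except the two highest, $a_d$ and $a_{d-1}$, and
choose these uniformly in a compact rectangle on which $a_d>0$. Fix
small $\ep,\eta>0$. Let $X$ be a large power of 2, and put $N=X^{1/d}$.
We claim that for $\eta X<m<m'\le X$,
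\begin{equation}
\PP(m,m'\in\Z)\ll_\eta\frac{N^{2-d}}{m'-m}. \label{pairs}
\end{equation}
Indeed, suppose that $m=\floor{f(n)}$ and $m'=\floor{f(n')}$. Then
$n,n'\asymp N$ and $m'-m\ll N^{d-1}(n'-n)$. Since
$f(s)^{1/d}=a_d^{1/d}s+O(1)$, we also have $n'=n(m'/m)^{1/d}+O(1)$. So
only $O(N)$ pairs $(n,n')$ are possible. For each of them, the map
$(a_d,a_{d-1})\mapsto(f(n),f(n'))$ is affine, and its determinant has
absolute value
\[
(nn')^{d-1}(n'-n)\gg N^{d-1}(m'-m).
\]
This proves (\ref{pairs}).

Call a prime \emph{large} if it exceeds $NX^\ep$. Call an element of
$\Z\cap(\eta X,X]$ \emph{paired} if it shares a large prime factor with
another element of that set. By (\ref{pairs}), the expected number of
paired elements is
\[
\ll_\eta\sum_{p>NX^\ep}\frac Xp\cdot\frac{N^{2-d}\log X}p
\ll NX^{-\ep}\log X.
\]
By Markov's inequality and the Borel--Cantelli lemma, their number is
almost surely $o(N)$ as $X$ runs through the powers of 2.

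Now let $X/2<x\le X$, and let $\S\subset\Z\cap[1,x]$ satisfy
$\sigma(\S)=r$. Consider an unpaired $m\in\S$ with $m>\eta X$ and
$P(m)>m^{1/d+2\ep}$. When $x$ is sufficiently large, $P(m)$ is a large
prime and does not divide the denominator of $r$. It must therefore
divide another element of $\S$, which can only lie in $[1,\eta X]$. An
element of that range has at most $d$ large prime factors, and each of
these divides at most one unpaired element. So there are at most
$dZ(\eta X)$ such $m$. By Lemma~\ref{almostsure}(a),
\[
|\S|\le\Big(\rho\Big(\frac1{1/d+2\ep}\Big)
+(d+1)(2\eta)^{1/d}+o(1)\Big)Z(x).
\]
Letting $\ep$ and $\eta$ tend to 0 along sequences completes the proof
of Theorem~\ref{polys}.

\section{Random Sets}

We turn to Theorem~\ref{random}. In both parts $\EE\,\sigma(\Z)$ is
finite. For each fixed $\ep>0$ and all large $x$, the expected number
of elements in $(x,(1+\ep)x]$ exceeds $\log^3x$. So $\Z$ is almost
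surely regular, by Chernoff's inequality and the Borel--Cantelli lemma.
Independence also gives, for any finite set $\A$,
\begin{equation}
\EE\exp(-\tfrac12D(\Z\cap\A;h))
\le\exp\Big(-\frac14\sum_{n\in\A}\pi_n\|h/n\|^2\Big). \label{laplace}
\end{equation}

We begin with part (b). Write $G(n)=\exp(b\sqrt{\log n\log\log n})$ and
$\gamma=b^2/2$.

Suppose first that $\gamma>1$. Apply Lemma~\ref{inverse} with
\[
\ep=\min\{1/20,(\gamma-1)/10\},\qquad u=\floor{\gamma\log z/\log\log z}.
\]
Then $(2\log z)^u=z^{\gamma+o(1)}$. Every $m\in\A(h)$ has
$\log m\sim\gamma\log^2z/\log\log z$, and hence
$G(m)=z^{2\gamma+o(1)}$. So for large $z$ and $H(z)<|h|\le L_z/2$,
\[
\sum_{m\in\A(h)}\pi_m\|h/m\|^2\ge z^{\gamma-1-5\ep+o(1)}\ge8z^\ep.
\]
We may suppose that $\Z$ contains two independent random sets $\Z'$ and
$\Z''$, each formed with the probabilities $\pi_n/2$. By
(\ref{laplace}), for these $h$ we have
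\begin{equation}
\EE\exp(-\tfrac12D(\Z'_z;h))\le\exp(-z^\ep), \label{kill}
\end{equation}
and likewise for $\Z''$.

Take $z=q$ and $h=aL_{q-1}$ with $0<|a|\le p/2$. This $h$ lies in the
required range, and only the elements with $Q(n)=q$ contribute to
$D(\Z'_q;h)$. By Markov's inequality, $\Z'$ fails to contain a
$q$-separating set with probability at most $q^{13}\exp(-q^\ep)$. So
almost surely it contains one for every $q$ greater than some $q_0$. We
now condition on $\Z'$ and use
\[
D(\Z_z;h)\ge\tfrac12D(\Z'_z;h)+\tfrac12D(\Z''_z;h).
\]
Applying Lemma~\ref{wiener} to $\Z'$ and (\ref{kill}) to $\Z''$ gives
$\EE(E(z)\mid\Z')\ll L_{q_0}\exp(-z^\ep)$. Thus (\ref{summable}) holds
almost surely, and Lemma~\ref{local} gives Graham's property.

Suppose next that $\gamma<1$. We use Rankin's method; the optimization
is the one familiar from the problem of finding a square product among
random integers \cite{Pom}. Let $p$ be a large prime, and put
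$s=\log\log p/\log p$. We have
\begin{equation}
G(n)\le p^\gamma n^s\qquad(n\ge3). \label{rankin}
\end{equation}
Indeed, if $\log n\ge\log^2p$ then $G(n)\le n^s$. Otherwise
\[
\log G(n)\le b\sqrt{2\log n\log\log p}\le s\log n+\gamma\log p.
\]
Since $p^s=\log p$, the sum of $\ell^{s-1}$ over primes $\ell\le p$ is
$o(\log p)$, as one sees by splitting it at $p^{1-\eta}$ for
arbitrarily small $\eta$. Hence $\sum_{P(m)\le p}m^{s-1}=p^{o(1)}$, and
(\ref{rankin}) gives
\begin{equation}
\sum_{P(n)=p}\pi_n\le p^{\gamma-1+o(1)}. \label{top}
\end{equation}
We also claim that, uniformly for $k\ge1$ and $p\nmid a$,
\begin{equation}
\sum_{\substack{P(m)<p\\m\equiv a\ (\mathrm{mod}\ p)}}\pi_{p^km}
\le p^{-1+o(1)}. \label{class}
\end{equation}
At most one term has $m\le p$, and it is at most $p^{-1+o(1)}$. Any
other $m$ can be written as $m_1m_2$ with $p<m_1\le p^2$. Given $m_2$,
the factor $m_1$ lies in a single class modulo $p$, so the sum of
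$m_1^{s-1}$ is at most $p^{-1+o(1)}$. By (\ref{rankin}), these terms
contribute at most $p^{\gamma-2+o(1)}$, which proves (\ref{class}).

Call a finite nonempty set $\T$ \emph{$p$-cancelling} if all of its
elements have $P(n)=p$, but $p$ does not divide the denominator of
$\sigma(\T)$. Such a set has at least two elements. If we remove one of
them, say $p^km$ with $p\nmid m$, then the others determine both $k$
and the class of $m$ modulo $p$. By (\ref{top}) and (\ref{class}), the
expected number of $p$-cancelling subsets of $\Z$ is at most
\[
\big(\exp(p^{\gamma-1+o(1)})-1\big)p^{-1+o(1)}=p^{\gamma-2+o(1)},
\]
which is summable. So almost surely there is a $p_0$ with the following
property: if $\S\subset\Z$ is finite, and the largest prime dividing
any of its elements exceeds $p_0$, then that prime divides the
denominator of $\sigma(\S)$.

By (\ref{top}), applied along a sparse sequence of primes, there are
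also almost surely infinitely many primes $\ell>p_0$ that do not equal
$P(n)$ for any $n\in\Z$. A fraction with exact denominator $\ell$ then
has no representation, since the largest prime occurring in one would
exceed $\ell$ and would divide the denominator of the sum. These
fractions are dense, and part (b) is established.

For part (a), put $\delta=1/d$. The set $\Z$ can be coupled so as to
contain all but finitely many elements of a set from part (b) with
$b=2$. So (\ref{summable}) and Graham's property hold almost surely. By
independence, (\ref{var}) holds with $w(m)=\pi_m$ and $\kappa=\delta$,
and therefore Lemma~\ref{almostsure}(a) holds as well. So does
(\ref{pairs}), whose left side is now $O_\eta(N^{2-2d})$. The upper
bound $\rho(d)$ follows exactly as in Section~\ref{construction}.

For the lower bound, by the argument that led to (\ref{lower}), it is
enough to show for each $B>d$ that almost surely $\Z\cap\C(q,B)$ is
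$q$-separating for all large $q$. Let $p\nmid a$. For
$n=qp_1\cdots p_j$ in $\C(q,B)$ we have
\[
aL_{q-1}/n\equiv a'\bar p_1\cdots\bar p_j/p\pmod1,
\]
where $a'$ is prime to $p$ and independent of $n$, and the bars denote
inverses modulo $p$. We claim that the mean of $\|aL_{q-1}/n\|^2$ over
$\C(q,B)$ is $\gg\log^{-6}q$.

This is trivial if $p\le\log^3q$. For larger $p$, note that each of
$\bar p_1$ and $\bar p_2$ falls into any given class with probability
$O((p^{-1}+R^{-1})\log q)$. We use the classical bound
\[
\Big|\sum_{v,v'\bmod p}\mu(v)\nu(v')e(kvv'/p)\Big|
\le\sqrt p\,\|\mu\|_2\|\nu\|_2\qquad(p\nmid k),
\]
which follows from Cauchy's inequality and Parseval's identity. It
shows that the mean of $e(aL_{q-1}/n)$ is
$\ll(p^{-1/2}+q^{1/2}/R)\log q=o(1)$. The claim follows because
$1-\cos2\pi v\ll\|v\|^2$.

By (\ref{csize}), we now have
\[
\sum_{n\in\C(q,B)}\pi_n\|aL_{q-1}/n\|^2\ge q^{B/d-1+o(1)}.
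\]
By (\ref{laplace}) and Markov's inequality, $\Z\cap\C(q,B)$ fails to be
$q$-separating with probability at most $q^{13}\exp(-q^{B/d-1+o(1)})$.
This is summable, and Theorem~\ref{random} is established.

\section{Prospects for Sharper Theorems}

We have not determined the exact proportion in Theorem~\ref{polys}. In
view of Theorem~\ref{random}(a), we expect it to be $\rho(d)$. The loss
has the same source as in \cite{Mar1}. To cancel a prime $p$ we ask for
$p-1$ of its multiples, and this confines us to primes below
$Z(x)^{1/2}$. For a random set, $p^\ep$ multiples suffice. To prove the
same for a polynomial, one would apparently need to control the joint
distribution of many multiples of $p$, whereas Lemma~\ref{variance}
controls only pairs.

It would also be desirable to prove Graham's property for $\floor{n^c}$
for every $c>1$, and a corresponding statement, with the necessary
local conditions, for every polynomial $f$ with integer coefficients.
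The second problem contains a question about prime factors. In a
representation of $r$, each prime factor of the largest denominator
must divide either a smaller value of $f$ or the denominator of $r$. We
do not know that a general $f$ has infinitely many values of this kind.
They would be supplied by sufficiently smooth values, but these have
been constructed only for special classes of polynomials, such as the
quadratics \cite{BFMW}. In the present paper, averaging over the
parameter takes the place of such a construction.

\end{document}
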